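\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Case}[2]{\medskip\par\noindent{\it Case #1: #2}\ }
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}

\title{Smoothed canonization of Cayley graphs by counting walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verbitsky and Zhukovskii showed that color refinement with vertex individualization canonizes a uniformly random circulant graph. We prove that it canonizes a slight random perturbation of \emph{every} Cayley graph or digraph of \emph{every} finite group. If the group has order $n$, it suffices to flip polylogarithmically many random elements of the connection set. This is optimal up to the power of the logarithm. After the perturbation, with high probability, each vertex is determined by the numbers of short walks from it to the identity, up to inversion in the undirected case. We obtain a canonical labeling in near-linear time and a smoothed form of the Babai--Godsil conjecture on regular representations. The main tool is an anticoncentration bound for a system of polynomials on the Boolean cube that depends only on their leading forms.
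\end{abstract}

\section{Introduction}

\subsection{Combinatorial refinement on random and perturbed graphs}

Color refinement (CR) repeatedly splits the color classes of a graph according to the multisets of colors in the vertex neighborhoods. Babai, Erd\H{o}s, and Selkow \cite{BES} proved that it separates all vertices of a random graph. In the worst case, neither CR nor its extension, the Weisfeiler--Leman (WL) algorithm of any fixed dimension, decides isomorphism \cite{CFI}.

Smoothed analysis asks whether such hard instances survive a little noise. Following work of Gaudio, R\'acz, and Sridhar \cite{GRS}, Anastos, Kwan, and Moore \cite{AKM} proved that they do not: CR separates all vertices of any $n$-vertex graph once $O(n\log n)$ random vertex pairs are flipped. This noise destroys all symmetries of the input. It therefore gives no information about vertex-transitive graphs, where refinement cannot start until a vertex is \emph{individualized}, that is, given a color of its own.

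Verbitsky and Zhukovskii \cite{VZ} asked whether the obstacles to individualization and refinement persist among vertex-transitive graphs on average. They showed that the method succeeds on a uniformly random Cayley (di)graph of $\mathbb{Z}_n$ with probability $1-n^{-1/2+o(1)}$, and that counting walks is enough for this purpose. Hard instances do exist even in this class: Wu, Ren, and Ponomarenko \cite{WRP} constructed circulants of unbounded WL dimension. Cayley graphs of arbitrary groups are the natural setting for the question, since they account for almost all vertex-transitive graphs, as Su and Xia \cite{SX} recently proved.

\subsection{Our contribution: Perturbed Cayley graphs}

Let $G$ be a group of order $n$, and let $S\subseteq G\setminus\{1\}$. The \emph{Cayley digraph} $\cay(G,S)$ has vertex set $G$ and arcs $(g,gs)$ for $s\in S$. It is a \emph{Cayley graph} if $S=S^{-1}$. We treat the two cases in parallel, setting $[g]=\{g\}$ in the directed case and $[g]=\{g,g^{-1}\}$ in the undirected case. The sets $[g]$ with $g\ne1$ are called \emph{atoms}.

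A random connection set is \emph{$\lambda$-smoothed} if it contains the atoms independently, each with its own probability in $[\lambda/n,\,1-\lambda/n]$. The main example is obtained from an arbitrary connection set $S_0$ by flipping each atom with probability $\lambda/n\le1/2$. The expected number of flips is less than $\lambda$, and the result is still a Cayley (di)graph of $G$.

Let $w_\ell(g)$ be the number of walks of length $\ell$ from $g$ to $1$. Throughout the paper, $n$ is larger than an absolute constant, and
$$
k=\left\lfloor\frac{\ln n}{1000\ln\ln n}\right\rfloor,\qquad L=\{k+1,\ldots,2k\}.
$$
We call $\cay(G,S)$ \emph{walk-separated} if, whenever $[g]\ne[h]$, there is $\ell\in L$ with $w_\ell(g)\ne w_\ell(h)$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $G$ be any group of order $n$, and let $S$ be a $\lambda$-smoothed connection set with $\lambda\ge(\ln n)^{B}$, where $B=10^6$. In both the directed and the undirected case, $\cay(G,S)$ is walk-separated with probability at least $1-\lambda^{-k/100}\ge1-n^{-9}$.
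\end{theorem}

\begin{corollary}\label{cor:canon}
With the same probability, color refinement produces a canonical labeling of $\cay(G,S)$ after individualization of one vertex in the directed case, and of at most four vertices in the undirected case. The running time is $O((n+m)\log n)$, where $m$ is the number of arcs. The algorithm is given only the (di)graph, not the group.
\end{corollary}

Thus hard instances are rare even within polylogarithmic distance of any prescribed connection set. For $G=\mathbb{Z}_n$ and $\lambda=n/2$ we recover the canonization theorem of \cite{VZ} for random connection sets, with failure probability $n^{-\Omega(\log n/\log\log n)}$.

We have not optimized $B$, but it cannot be less than $1$. Indeed, take $G=\mathbb{Z}_2^d$, $S_0=\emptyset$, and $\lambda\le d/2$. With high probability $S$ does not generate $G$, and CR with one individualized vertex gives the same color to all vertices outside its component. The walk length also has the right order. At polylogarithmic valency, walks of length $o(\log n/\log\log n)$ reach only $n^{o(1)}$ vertices.

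\section{Proof strategy and further implications}

\subsection{Proof overview of the Main Theorem: Leading forms}\label{ss:overview}

The proof in \cite{VZ} shows that the spectrum of a random circulant is as simple as possible. This cannot work for all groups: a Cayley graph of $\mathbb{Z}_2^d$ has at most $|S|+1$ distinct eigenvalues. We work with the walk counts directly.

Set $N=\lfloor\lambda^{1/3}\rfloor$. We will repeatedly use the inequalities
\begin{equation}\label{eq:param}
k^{1000k}\le n\le k^{1100k},\qquad k^{300000}\le N\le n^{1/3}.
\end{equation}
We expose all of $S$ except for the atoms of $N$ random elements $x_1,\ldots,x_N$, whose presence is decided by fair bits $\xi_1,\ldots,\xi_N$. An equality between two walk counts of length $\ell$ becomes a polynomial equation of degree at most $\ell$ in these bits. Its lower-order terms depend on the exposed part of $S$, over which we have no control. Its leading form does not.

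To describe this form, work in the group algebra, and write $a(g)$ for the coefficient of $g$ in $a\in\bC[G]$. Let $e(x)=x$ in the directed case and $e(x)=x+x^{-1}$ in the undirected case. Fix $u,v\in G$ with $[u]\ne[v]$. Define the symmetric function
\begin{equation}\label{eq:c}
c_\ell(y_1,\ldots,y_\ell)=a(u)-a(v),\quad\text{where}\quad a=\sum_{\pi\in\mathrm{Sym}(\ell)}e(y_{\pi(1)})\cdots e(y_{\pi(\ell)}).
\end{equation}
Let $R=\bC[\xi_1,\ldots,\xi_N]/(\xi_1^2,\ldots,\xi_N^2)$. This algebra has the basis $\xi_I=\prod_{i\in I}\xi_i$, where $I\subseteq\{1,\ldots,N\}$. Its part of degree $r$ is denoted by $R_r$. For $x\in G^N$, write $c_I=c_{|I|}((x_i)_{i\in I})$, and set
$$
f_\ell=\sum_{|I|=\ell}c_I\xi_I,\qquad J=(f_\ell:\ell\in L)\subseteq R,\qquad \delta(x)=2^{-N}\dim R/J.
$$
Whatever the lower-order terms are, our $k$ equations hold simultaneously with probability at most $\delta(x)$; see Lemma \ref{lem:zeros}. The main technical result is the following.

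\begin{theorem}\label{thm:delta}
If $x$ is uniformly distributed in $G^N$, then $\E\delta(x)\le N^{-k/20}$.
\end{theorem}

Polynomial Littlewood--Offord inequalities \cite{MNV,Gre} do not suffice here. They concern one equation, give nothing smaller than order $N^{-1/2}$, and lose a factor exponential in the degree. We need to gain a power of $N$ from each of $k$ equations whose degree is far above $\log N$.

We regard the $f_\ell$ as multiplication operators on $R$. Slightly below the middle degree, the matrix of commutators $[f_\ell^*,f_{\ell'}]$ turns out to be close to a positive diagonal matrix. This forces the Koszul complex of the forms to be almost exact, so that the dimension of $R/J$ in such a degree is bounded by an Euler characteristic plus a small error.

Several ingredients are borrowed. The use of Hilbert functions on the Boolean cube goes back to Smolensky \cite{Smo}. The Euler characteristic that we meet is the one predicted for generic, or semi-regular, forms \cite{Fro,BFSS}. Our bound on the homology is a finite-dimensional version of the Bochner--Kodaira argument, in the spirit of Demailly's Morse inequalities \cite{Dem}. We also use the genus expansion from random matrix theory; see \cite{MiSp}. All of these arguments are given in full below.

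\subsection{Regular representations}

Let $\Xi(G)$ be the group of all permutations $\alpha$ of $G$ such that $\alpha(gh)\in\alpha(g)[h]$ for all $g,h\in G$. It is contained in the automorphism group of every Cayley (di)graph of $G$. In the directed case it consists of the left translations. For the undirected case we quote the following fact; see also \cite{LS}.

\begin{proposition}[Byrne, Donner, and Sibley \cite{BDS}]\label{prop:xi}
The left translations have index at most $8$ in $\Xi(G)$. The index is $1$ unless $G$ is generalized dicyclic, or abelian of exponent greater than~$2$.
\end{proposition}

\begin{corollary}\label{cor:aut}
In the setting of Theorem \ref{thm:main}, $\aut(\cay(G,S))=\Xi(G)$ with probability at least $1-\lambda^{-k/100}$.
\end{corollary}

A Cayley digraph or graph whose only automorphisms are the translations is a \emph{digraphical} or \emph{graphical regular representation} (DRR or GRR). The conjectures of Babai and Godsil \cite{BG} assert that almost all Cayley digraphs are DRRs, and that almost all Cayley graphs are GRRs outside the two exceptional families of groups. They were proved by Morris and Spiga \cite{MS} and by Xia and Zheng \cite{XZ}, using the classification of finite simple groups. The exceptional families are treated in \cite{DSV,MSV}.

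For uniformly random $S$, those papers give better error bounds than ours. Corollary \ref{cor:aut} shows that their conclusions already hold for a sparse perturbation of any connection set, and its proof does not use the classification. The closest earlier result in this direction is due to Leemann and de la Salle \cite{LS}. They enlarge a generating set $S_0$ to the connection set of a regular representation by adding $|S_0|^{O(1)}$ carefully chosen elements, provided that the group has an element of sufficiently large order.

\subsection{Organization of the rest of the paper}

Section \ref{s:cr} derives both corollaries from the Main Theorem. Section \ref{s:coef} estimates the functions $c_\ell$. Theorem \ref{thm:delta} is proved in Section \ref{s:delta}, and Theorem \ref{thm:main} in Section \ref{s:main}.

\section{Walk counts and color refinement}\label{s:cr}

In this section, $X=\cay(G,S)$ is walk-separated.

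\begin{proof}[Proof of Corollary \ref{cor:aut}]
The number of walks of length $\ell$ from $gh$ to $g$ is $w_\ell(h)$. Hence every $\alpha\in\aut(X)$ satisfies $w_\ell(\alpha(g)^{-1}\alpha(gh))=w_\ell(h)$ for all $\ell$. It follows that $\alpha(g)^{-1}\alpha(gh)\in[h]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:canon}]
Individualize any vertex and run CR, using out-neighborhoods. By vertex-transitivity the choice is immaterial, and we may assume that the vertex is $1$. The number $w_{\ell+1}(g)$ is the sum of $w_\ell$ over the out-neighbors of $g$. By induction, the color of $g$ after $\ell$ rounds determines $w_\ell(g)$, as observed in \cite{PS,VZ}. So each final color class lies in some $[g]$. In the directed case all colors are distinct, and we are done.

In the undirected case all classes have at most two vertices. We continue with na\"ive canonization \cite{Tin,VZ}: while there are two-element classes, individualize a vertex of the one with the least color and run CR again.

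In a stable coloring with classes of size at most two, the edges between any two classes form an empty graph, a complete bipartite graph, or a perfect matching. Swapping the vertices in all two-element classes simultaneously is therefore an automorphism of the colored graph. This has two consequences. First, the two possible choices at each step give isomorphic colored graphs, so the final labeling is canonical. Second, each step passes to a proper subgroup of the automorphism group. The stabilizer of $1$ has order at most $8$ by the preceding proof and Proposition \ref{prop:xi}, so there are at most three steps.

The algorithm gives up if its first run of CR leaves a class of size greater than one (for digraphs) or two (for graphs). This condition is isomorphism-invariant. Each run of CR takes time $O((n+m)\log n)$, with canonical color names \cite{BBG}.
\end{proof}

\section{The leading forms and the representations of $G$}\label{s:coef}

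In this section $x_1,x_2,\ldots$ are independent uniform elements of $G$. Let $m_\ell=\E c_\ell(x_1,\ldots,x_\ell)^2$ and $\Lambda=k^{1200}$.

\begin{lemma}\label{lem:coef}
For every $\ell\in L$, the following statements hold.
\begin{enumerate}
\item $\sum_{y\in G}|c_\ell(y,y_2,\ldots,y_\ell)|\le k^{3k}$ for all $y_2,\ldots,y_\ell\in G$.
\item $m_\ell\ge k^{-20k}/n$.
\item $\E c_\ell(y_1,\ldots,y_t,x_{t+1},\ldots,x_\ell)^2\le\Lambda^tm_\ell$ for all $0\le t\le\ell$ and $y_1,\ldots,y_t\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $a$ in \eqref{eq:c} is a sum of at most $2^\ell\ell!$ words. Each word is a bijective function of the first argument. So the sum in Part 1 is at most $2^{\ell+1}\ell!\le k^{3k}$. The case $t=\ell$ of Part 3 follows from Parts 1 and 2, because $c_\ell^2\le k^{26k}nm_\ell\le\Lambda^\ell m_\ell$ by \eqref{eq:param}. From now on, let $t<\ell$.

Let $\rho$ range over the irreducible unitary representations of $G$. We write $d=d_\rho$ for the dimension and $\|\cdot\|$ for the Hilbert--Schmidt norm. Set $M=M_\rho=\rho(\nu)$, where $\nu=u^{-1}-v^{-1}$ in the directed case and $\nu=(e(u)-e(v))/2$ in the undirected case. In the latter case $a(g)=a(g^{-1})$ for all $g$. Thus, in both cases, Fourier inversion gives $c_\ell=\sum_\rho(d_\rho/n)c^\rho$, where
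$$
c^\rho(y_1,\ldots,y_\ell)=T\big(\rho(e(y_1)),\ldots,\rho(e(y_\ell))\big),\qquad
T(Z_1,\ldots,Z_\ell)=\sum_\pi\tr(MZ_{\pi(1)}\cdots Z_{\pi(\ell)}).
$$
Since $[u]\ne[v]$, Plancherel's formula gives
\begin{equation}\label{eq:planch}
\sum_\rho\frac{d_\rho}{n}\|M_\rho\|^2=\sum_g\nu(g)^2\ge1.
\end{equation}

For $y\in G^t$, let $m^\rho(y)=\E|c^\rho(y,x_{t+1},\ldots,x_\ell)|^2$, and write $m^\rho$ if $t=0$. In the directed case, $c^\rho$ as a function of its last argument is a combination of matrix coefficients of $\rho$. In the undirected case it is a combination of those of $\rho$ and $\bar\rho$. It is then also real, since all matrices involved are Hermitian, and so $c^{\bar\rho}=c^\rho$. By Schur orthogonality, the expectation in Part 3 equals
$$
\sum_\rho a_\rho(d_\rho/n)^2\,m^\rho(y),
$$
where $a_\rho=2$ in the undirected case with $\rho\not\cong\bar\rho$, and $a_\rho=1$ otherwise. In view of \eqref{eq:planch}, it suffices to prove for each $\rho$ that
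\begin{equation}\label{eq:rho}
m^\rho\ge k^{-20k}\|M\|^2/d\qquad\text{and}\qquad m^\rho(y)\le k^{11t}m^\rho.
\end{equation}

\Case{1}{$d\le k^5$.}
Let $W$ be the span of the matrices $\rho(e(g))$, taken over $\bC$ in the directed case and over $\mathbb{R}$ in the undirected case. It contains $M^*$ and the identity matrix $\mathrm{Id}$. There is $\theta\in\{1,2,4\}$ such that
$$
\E|\langle\rho(e(x_1)),Z\rangle|^2=\theta\|Z\|^2/d\quad\text{for all }Z\in W.
$$
In the directed case this is Schur orthogonality, with $\theta=1$. In the undirected case the inner product is $2\,\mathrm{Re}\tr(Z\rho(x_1))$. If $\rho\cong\bar\rho$, the trace is real and $\theta=4$. Otherwise its square has mean zero and $\theta=2$.

Regard $T$ as a multilinear form on $W$, and apply this identity in each random argument. We get $m^\rho=(\theta/d)^\ell\|T\|^2$. Since $\|\rho(e(y_i))\|^2\le4d$, the Cauchy--Schwarz inequality also gives
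$$
m^\rho(y)\le(\theta/d)^{\ell-t}(4d)^t\|T\|^2\le(4d^2)^tm^\rho\le k^{11t}m^\rho.
$$
Finally, $\ell!\,\|M\|^2=T(M^*,\mathrm{Id},\ldots,\mathrm{Id})\le\|T\|\,\|M\|\,d^{(\ell-1)/2}$. Hence $m^\rho\ge d^{1-2\ell}\|M\|^2$, which completes the proof of \eqref{eq:rho} in this case.

\Case{2}{$d>k^5$.}
Now let $\theta=1$ in the directed case and $\theta=2$ in the undirected case. For $Z=\rho(e(x_1))$, Schur orthogonality gives
\begin{equation}\label{eq:cov}
\E Z_{ab}\overline{Z_{a'b'}}=\frac\theta d\left(\delta_{aa'}\delta_{bb'}+\overline{U_{ab'}}\,U_{ba'}\right).
\end{equation}
The second term is present only in the undirected case with $\rho\cong\bar\rho$, and then $U$ is a unitary matrix with $\bar\rho=U\rho U^{-1}$. Call the two terms \emph{straight} and \emph{twisted}.

Put $j=\ell-t$, and denote the $j$ random matrices by $Z_1,\ldots,Z_j$. Split the sum defining $c^\rho$ into at most $\ell^t$ parts according to the positions of $y_1,\ldots,y_t$. Each part has the form $\sum_{\pi\in\mathrm{Sym}(j)}P_\pi$, where
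$$
P_\pi=\tr(Z_{\pi(1)}Y_1\cdots Z_{\pi(j)}Y_j).
$$
The \emph{corners} $Y_1,\ldots,Y_j$ are fixed, possibly empty, products. Together they contain $M$ and each $\rho(e(y_i))$ once, and each $\rho(e(y_i))$ has operator norm at most $2$.

By symmetry, $\E|\sum_\pi P_\pi|^2=j!\sum_\pi\E P_{\mathrm{id}}\overline{P_\pi}$. By \eqref{eq:cov}, this is $j!(\theta/d)^j$ times a sum over \emph{gluings}. A gluing assigns to each $Z_i$ its position in the second word and a type, straight or twisted. It ties each of the two matrix indices of a corner of the first word to an index of a corner of the second word. The $2j$ corners are thus arranged into cycles that alternate between the two words.

The value of a gluing is a product of traces, one for each cycle. Each trace involves the corners on that cycle, possibly transposed or conjugated, and some unitary matrices. Apart from the factors $2$ coming from the $y_i$, a trace is bounded by $d$, $\sqrt d\,\|M\|$, or $\|M\|^2$, according as it contains zero, one, or two copies of $M$. So a gluing with $V$ cycles has absolute value at most $4^td^{V-1}\|M\|^2$.

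Suppose that exactly $b$ corners of the first word lie on cycles of length greater than $2$. Then $V\le j-b/2$. If the corner between $Z_i$ and $Z_{i+1}$ (cyclically) lies on a $2$-cycle, then these two letters have the same type. Moreover, $Z_{i+1}$ comes immediately after $Z_i$ in the second word if this type is straight, and immediately before it if the type is twisted. Consequently, there are at most $2j$ gluings with $b=0$, and at most $\binom jb(2j)^b\le(2j^2)^b$ for each $b\ge1$. Since $2j^2/\sqrt d\le1/3$, the gluings with $b\ge1$ contribute at most $\frac12\cdot4^td^{j-1}\|M\|^2$ in total. The triangle inequality over the parts now gives
\begin{equation}\label{eq:upper}
m^\rho(y)\le(4\ell^2)^t(2\ell+1)\,\ell!\,\theta^\ell\|M\|^2/d.
\end{equation}

For the lower bound, let $t=0$ and consider the gluings with $b=0$. The straight ones are the cyclic rotations. The trivial rotation has value $d^{\ell-1}\|M\|^2$, and the others have value $d^{\ell-2}|\tr M|^2\ge0$.

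The twisted ones have the same values. Indeed, a twisted pairing with $Z$ is a straight pairing with $Z^\sharp=U^{-1}Z^{\top}U$. The map $\sharp$ reverses products, preserves the trace, and fixes $M$. So twisting all the letters just reverses the second word.

We conclude that $m^\rho\ge\ell!\,\theta^\ell\|M\|^2/(2d)$. Together with \eqref{eq:upper} for $t\ge1$, this proves \eqref{eq:rho}.
\end{proof}

\section{Proof of Theorem \ref{thm:delta}}\label{s:delta}

Make $R$ a Hilbert space with orthonormal basis $(\xi_I)$, and identify each element of $R$ with the operator of multiplication by it. We write $\|P\|_q=(\tr(P^*P)^{q/2})^{1/q}$ for the Schatten norm. Note that $(\E\|P\|_q^q)^{1/q}$ is a norm on random operators. Set
$$
q=2k,\qquad\beta=N^{-1/14},\qquad s=\lfloor(1/2-\beta)N\rfloor,\qquad\sigma_\ell^2=2^{-\ell}\binom N\ell m_\ell.
$$
A degree $r$ is \emph{relevant} if $s-2k^2\le r\le s$. In this case $1/2-2\beta\le r/N\le1/2-\beta$.

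\subsection{The commutators}

For $\ell,\ell'\in L$, define
$$
\Gamma_\ell=m_\ell\sum_{|I|=\ell}[\xi_I^*,\xi_I],\qquad E_{\ell\ell'}=[f_\ell^*,f_{\ell'}]-\delta_{\ell\ell'}\Gamma_\ell.
$$
The operator $[\xi_I^*,\xi_I]$ multiplies $\xi_U$ by $1$ if $I\cap U=\emptyset$, by $-1$ if $I\subseteq U$, and by $0$ otherwise. For relevant $r$, the operator $\Gamma_\ell$ therefore acts on $R_r$ as the scalar
\begin{equation}\label{eq:gap}
m_\ell\left(\binom{N-r}\ell-\binom r\ell\right)\ge\sigma_\ell^2\left(1-(1-2\beta)^\ell\right)\ge2\beta\sigma_\ell^2.
\end{equation}
Here we used $\beta N\ge\ell$ to get $\binom{N-r}\ell\ge2^{-\ell}\binom N\ell$. The next lemma shows that the error terms are much smaller.

\begin{lemma}\label{lem:comm}
For all $\ell,\ell'\in L$ and every relevant $r$,
$$
\E\big\|E_{\ell\ell'}|_{R_r}\big\|_q^q\le\binom Nr\left(\sigma_\ell\sigma_{\ell'}N^{-1/7}\right)^q.
$$
\end{lemma}

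\begin{proof}
Operators involving disjoint sets of variables commute. Hence $E_{\ell\ell'}=O+\delta_{\ell\ell'}D$, where
$$
O=\sum_{\substack{|I|=\ell,\ |I'|=\ell'\\ I\ne I',\ I\cap I'\ne\emptyset}}c_Ic_{I'}[\xi_I^*,\xi_{I'}],\qquad
D=\sum_{|I|=\ell}(c_I^2-m_\ell)[\xi_I^*,\xi_I].
$$
Let $\alpha=r/N$ and $\tau(P)=\sum_U\alpha^{|U|}(1-\alpha)^{N-|U|}\langle P\xi_U,\xi_U\rangle$. As $r$ is a mode of the distribution $\mathrm{Bin}(N,\alpha)$, we have
\begin{equation}\label{eq:mode}
\alpha^{-r}(1-\alpha)^{r-N}\le(N+1)\binom Nr.
\end{equation}
For $P\in\{O,D\}$, the operator $(P^*P)^{q/2}$ is positive semidefinite and preserves degrees. Therefore $\|P|_{R_r}\|_q^q\le(N+1)\binom Nr\tau((P^*P)^{q/2})$. By \eqref{eq:param}, it is enough to prove for both choices of $P$ that
\begin{equation}\label{eq:moment}
\E\tau\big((P^*P)^{q/2}\big)\le\left(k^{610}N^{-1/6}\sigma_\ell\sigma_{\ell'}\right)^q.
\end{equation}

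\emph{Expanding the moment.} Each of the $q$ factors supplies a pair of sets, namely $(I,I')$ for $O$ and $(I,I)$ for $D$. We obtain a sum over sequences $I_1,\ldots,I_{2q}$ with prescribed sizes $\ell_a=|I_a|$, where $(I_{2h-1},I_{2h})$ comes from the $h$-th factor. Call an index $i\in\{1,\ldots,N\}$ \emph{single}, \emph{double}, or \emph{heavy} if it belongs to $I_a$ for one, two, or at least three positions $a$.

Opening the commutators gives $2^q$ products for each sequence. On each product, $\tau$ factorizes over the indices. A single index contributes $0$. Any other index that occurs contributes $0$, $\alpha$, or $1-\alpha$, hence at most $\omega=(1+4\beta)/2$. For $P=D$, the expectation also vanishes if some pair is disjoint from all the other pairs, since $\E c_I^2=m_\ell$. Call a sequence \emph{admissible} if it is excluded by neither of these two observations.

Let $\gamma_a=|c_{I_a}|$ if $P=O$, and $\gamma_a=((c_{I_a}^2+m_\ell)/2)^{1/2}$ if $P=D$. Then
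\begin{equation}\label{eq:sum}
\E\tau\big((P^*P)^{q/2}\big)\le4^q\sum_{\text{admissible}}\omega^{\#\{\text{double indices}\}}\;\E\prod_{a=1}^{2q}\gamma_a.
\end{equation}
Let $H_a$ be the set of heavy indices in $I_a$, and let $t_a=|H_a|$. We condition on the elements $x_i$ with $i$ heavy. By Part 3 of Lemma \ref{lem:coef}, the conditional expectation of $\gamma_a^2$ is at most $\Lambda^{t_a}m_{\ell_a}$.

Join two positions by an edge if their sets share a double index. The products of the $\gamma_a$ over different components of this graph are conditionally independent. Fix the partition of the positions into components, and fix the sets $H_a$. For each component we bound its conditional expectation uniformly, and then sum over the choices of its double indices. We claim that a component $C$ contributes to \eqref{eq:sum} a factor of at most
\begin{equation}\label{eq:comp}
\prod_{a\in C}\sigma_{\ell_a}\left(\frac{8k\Lambda}N\right)^{t_a/2}\times
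\begin{cases}1&\text{if }|C|=1,\\2&\text{if }|C|=2,\\n^{-|C|/7}&\text{if }|C|\ge3.\end{cases}
\end{equation}
We will use the inequality $\sigma_\ell^2\ge(N/4k)^\ell m_\ell$, valid for all $\ell\in L$.

\Case{1}{$C=\{a\}$.}
All indices of $I_a$ are heavy, so $t_a=\ell_a$ and $\gamma_a^2\le\Lambda^{t_a}m_{\ell_a}\le\sigma_{\ell_a}^2(4k\Lambda/N)^{t_a}$.

\Case{2}{$C=\{a,b\}$.}
The two sets share $\kappa=\ell_a-t_a=\ell_b-t_b$ double indices. By the Cauchy--Schwarz inequality, the contribution is at most
$$
\binom N\kappa\omega^\kappa\Lambda^{(t_a+t_b)/2}\sqrt{m_{\ell_a}m_{\ell_b}}.
$$
Since $(1+4\beta)^{2k}\le2$, we have $\binom N\kappa\omega^\kappa\le2\cdot2^{-\ell_a}\binom N{\ell_a}(8k/N)^{t_a}$, and likewise for $b$. The geometric mean of these two bounds gives \eqref{eq:comp}.

\Case{3}{$|C|=z\ge3$.}
This happens only for $P=O$, so $\gamma_a=|c_{I_a}|$. The component has $V=\frac12\sum_{a\in C}(\ell_a-t_a)\le kz$ double indices. These indices, and the two positions containing each of them, can be chosen in at most $(Nz^2)^V\le N^Vk^{3kz}$ ways, because $z\le4k$.

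Choose a rooted spanning tree of $C$. For every non-root position $a$, choose a double index $i_a$ that $a$ shares with its parent. Bound the factor of the root by $k^{3k}$. Then average over the elements $x_{i_a}$, treating parents before children. When the turn of $x_{i_a}$ comes, $\gamma_a$ is the only remaining factor that depends on it. Its average is at most $k^{3k}/n$ by Part 1 of Lemma \ref{lem:coef}. The contribution is therefore at most $N^Vk^{6kz}n^{1-z}$.

By Part 2 of the same lemma, $\sigma_{\ell_a}^2\ge N^{\ell_a}k^{-23k}/n$. The contribution divided by $\prod_{a\in C}\sigma_{\ell_a}N^{-t_a/2}$ is thus at most
$$
k^{18kz}n^{1-z/2}\le\left(k^{18k}n^{-1/6}\right)^z\le n^{-z/7}.
$$
This proves \eqref{eq:comp}.

\medskip
\emph{Summing up.} Let $t=\sum_at_a\le8k^2$, and let $z^*$ be the number of positions in components of size at least $3$. There are at most $t/3$ heavy indices. Given the numbers $t_a$, the sets $H_a$ can therefore be chosen in at most $N^{t/3}(8k^2)^t$ ways. Put
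$$
\zeta=8k^2(8k\Lambda)^{1/2}N^{-1/6},\qquad\text{so that}\qquad n^{-1/7}\le\zeta\le k^{603}N^{-1/6}\le1.
$$
By \eqref{eq:comp}, a given partition with given numbers $t_a$ contributes at most $(2\sigma_\ell\sigma_{\ell'})^q\zeta^{t+z^*}$ to the sum in \eqref{eq:sum}.

Every admissible sequence satisfies $t+z^*\ge q$. To see this, consider a pair $(I_{2h-1},I_{2h})$ without heavy indices. For $P=D$ there is no such pair, since it would be disjoint from all the other pairs. For $P=O$ the two sets intersect, so their positions lie in one component. The sets are also distinct, so one of them shares a double index with a third position. Hence the component has size at least $3$. Thus each of the $q$ pairs adds at least $1$ to $t+z^*$.

There are at most $(2q)^{2q}$ partitions and at most $(2k+1)^{2q}$ choices of the numbers $t_a$. Bound \eqref{eq:moment} follows.
\end{proof}

\subsection{The Koszul complex}

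Let $h(r)=\dim(R/J)_r/\binom Nr$.

\begin{lemma}\label{lem:koszul}
$\E h(s)\le(N+1)(12k\beta)^k+(k^2\beta)^{2k}$.
\end{lemma}

\begin{proof}
Consider the exterior algebra on generators $\eta_\ell$, $\ell\in L$, with its orthonormal basis $(\eta_A)_{A\subseteq L}$. Let $\varepsilon_\ell$ be exterior multiplication by $\eta_\ell$, and let $\iota_\ell=\varepsilon_\ell^*$. Then $\iota_{\ell'}\varepsilon_\ell+\varepsilon_\ell\iota_{\ell'}=\delta_{\ell\ell'}$. Write $\Sigma A$ for the sum of the elements of $A$, and define
$$
K_p=\bigoplus_{|A|=p}R_{s-\Sigma A}\otimes\eta_A,\qquad K=\bigoplus_{p=0}^kK_p,\qquad\partial=\sum_{\ell\in L}\frac{f_\ell}{\sigma_\ell}\otimes\iota_\ell.
$$
All the degrees $s-\Sigma A$ are relevant. The operator $\partial$ maps $K_p$ to $K_{p-1}$, and $\partial^2=0$. Denote its homology by $\mathcal H_p$. Then $\mathcal H_0=(R/J)_s$, and so
\begin{equation}\label{eq:euler}
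\dim(R/J)_s\le\chi+\sum_{p\ge1}\dim\mathcal H_p,\qquad\text{where}\quad\chi=\sum_{A\subseteq L}(-1)^{|A|}\binom N{s-\Sigma A}.
\end{equation}

\emph{The higher homology.} The space $\mathcal H_p$ is isomorphic to the kernel of $\Delta=\partial\partial^*+\partial^*\partial$ on $K_p$. The anticommutation relation gives
$$
\Delta=\sum_\ell\frac{f_\ell f_\ell^*}{\sigma_\ell^2}\otimes1+\sum_\ell\frac{\Gamma_\ell}{\sigma_\ell^2}\otimes\varepsilon_\ell\iota_\ell+\cE,\qquad
\cE=\sum_{\ell,\ell'}\frac{E_{\ell\ell'}}{\sigma_\ell\sigma_{\ell'}}\otimes\varepsilon_\ell\iota_{\ell'}.
$$
All three terms are self-adjoint operators on $K$ that preserve each $K_p$. The first is positive semidefinite. By \eqref{eq:gap}, the second is at least $2\beta$ on $K_p$ for $p\ge1$. Hence $\langle\cE w,w\rangle\le-2\beta\|w\|^2$ for every $w\in\bigoplus_{p\ge1}K_p$ with $\Delta w=0$. By the min-max principle, $\cE$ has at least $\sum_{p\ge1}\dim\mathcal H_p$ eigenvalues not exceeding $-2\beta$. So this sum is at most $(2\beta)^{-q}\|\cE\|_q^q$.

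Each of the $k^2$ summands of $\cE$ is an orthogonal direct sum of at most $2^k$ operators $\pm E_{\ell\ell'}|_{R_r}/(\sigma_\ell\sigma_{\ell'})$ with relevant $r$. As $\binom Nr\le\binom Ns$ and $N^{-1/7}=\beta^2$, Lemma \ref{lem:comm} yields
$$
\E\sum_{p\ge1}\dim\mathcal H_p\le(2\beta)^{-q}\,2^k\binom Ns(k^2\beta^2)^q\le\binom Ns(k^2\beta)^{2k}.
$$

\emph{The Euler characteristic.} The number $\chi$ is the coefficient of $z^s$ in
$$
\Phi(z)=(1+z)^N\prod_{\ell\in L}(1-z^\ell).
$$
Let $z=\varrho e^{\mathrm i\psi}$, where $\varrho=s/(N-s)\in[1-5\beta,1]$ and $|\psi|\le\pi$. If $|\psi|\le\beta$, then $|1-z^\ell|\le\ell|1-z|\le12k\beta$. If $|\psi|>\beta$, then $|1+z|^2\le(1+\varrho)^2e^{-\beta^2/11}$ and $|1-z^\ell|\le2$. Since $N\beta^2=N^{6/7}$, in both cases $|\Phi(z)|\le(1+\varrho)^N(12k\beta)^k$. Cauchy's estimate and \eqref{eq:mode} with $r=s$ give
$$
|\chi|\le\varrho^{-s}(1+\varrho)^N(12k\beta)^k\le(N+1)\binom Ns(12k\beta)^k.
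$$
The lemma now follows from \eqref{eq:euler}.
\end{proof}

To finish the proof of Theorem \ref{thm:delta}, fix a monomial order. The standard monomials of the homogeneous ideal generated by the $\xi_i^2$ and the $f_\ell$ form a basis of $R/J$. They are square-free and closed under taking divisors. Counting inclusions between consecutive levels of this down-set shows that $h(r+1)\le h(r)$. By Hoeffding's inequality,
$$
\delta(x)\le2^{-N}\sum_{r<s}\binom Nr+h(s)\le e^{-2\beta^2N}+h(s).
$$
Lemma \ref{lem:koszul} and \eqref{eq:param} give $\E\delta(x)\le N^{-k/20}$. The proof of Theorem \ref{thm:delta} is complete.

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{From leading forms to Boolean solutions}

We need the following standard fact.

\begin{lemma}\label{lem:zeros}
For each $\ell\in L$, let $F_\ell$ be a multilinear polynomial of degree at most $\ell$ in $\xi_1,\ldots,\xi_N$, and let $\widehat F_\ell$ be its homogeneous part of degree $\ell$. Then the $F_\ell$ have at most $\dim R/(\widehat F_\ell:\ell\in L)$ common zeros in $\{0,1\}^N$.
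\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of common zeros, and choose a monomial basis $\mathcal B$ of the quotient. A homogeneous polynomial of degree $r$ is a linear combination of monomials in $\mathcal B$ and of degree-$r$ multiples of the $\xi_i^2$ and the $\widehat F_\ell$. On $\mathcal Z$ we have $\xi_i^2=\xi_i$ and $\widehat F_\ell=\widehat F_\ell-F_\ell$. So these multiples agree on $\mathcal Z$ with polynomials of smaller degree. By induction on the degree, $\mathcal B$ spans all functions on $\mathcal Z$, and hence $|\mathcal Z|\le|\mathcal B|$.
\end{proof}

\subsection{From a smoothed connection set to independent bits}

Let $p_A\in[\lambda/n,1-\lambda/n]$ be the probability that the atom $A$ is contained in $S$. We generate $S$ as follows. Take independent uniform elements $g_1,g_2,\ldots$ of $G$ and an independent Poisson variable $Q$ with mean $\lambda/2$. Call an atom \emph{free} if it contains one of $g_1,\ldots,g_Q$. The atoms are free independently, with probabilities
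$$
\varphi_A=1-e^{-\lambda|A|/(2n)}\le\lambda/n.
$$
Put each free atom into $S$ with probability $1/2$. Put each other atom $A$ into $S$ with probability $(p_A-\varphi_A/2)/(1-\varphi_A)$, which lies in $[0,1]$. With all these choices independent, $S$ has the required distribution.

Cut the sequence $g_1,g_2,\ldots$ into blocks of length $N$. A block is \emph{good} if its elements differ from $1$ and lie in distinct atoms. This has probability at least $1-2N^2/n\ge1/2$. Let $x=(x_1,\ldots,x_N)$ be the first good block. It is distributed as a uniform tuple conditioned on being good. By Theorem \ref{thm:delta}, for each pair $u,v$ with $[u]\ne[v]$ we have
$$
\E\delta(x)\le2N^{-k/20}.
$$
All the atoms $[x_i]$ are free unless $Q<N^2$ or none of the first $N$ blocks is good. Since $N^2\le\lambda/4$, these two events have probabilities at most $e^{-\lambda/16}$ and $2^{-N}$.

Suppose that neither event occurs. Condition on $Q$, on all the $g_i$, and on the choices for all atoms other than the $[x_i]$. In the group algebra,
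$$
b:=\sum_{g\in S}g=b_0+\sum_{i=1}^N\xi_i\mu_i\,e(x_i),
$$
where $b_0$ is fixed and the $\xi_i$ are independent fair bits. Here $\mu_i=1/2$ if we are in the undirected case and $x_i$ is an involution, and $\mu_i=1$ otherwise.

The walk count $w_\ell(g)$ is the coefficient of $g^{-1}$ in $b^\ell$. Thus
$$
F_\ell=w_\ell(u^{-1})-w_\ell(v^{-1})=b^\ell(u)-b^\ell(v)
$$
is a polynomial in the bits, which we make multilinear using $\xi_i^2=\xi_i$. Every term that uses $b_0$ or repeats a bit then has degree less than $\ell$. By \eqref{eq:c}, we get $\widehat F_\ell=f_\ell(\mu_1\xi_1,\ldots,\mu_N\xi_N)$. Rescaling the variables is an automorphism of $R$. So, by Lemma \ref{lem:zeros}, the conditional probability that all the $F_\ell$ vanish is at most $\delta(x)$.

Summing over the pairs $u,v$, we see that $\cay(G,S)$ fails to be walk-separated with probability at most
$$
e^{-\lambda/16}+2^{-N}+2n^2N^{-k/20}\le\lambda^{-k/100}.
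$$
The last inequality uses $N=\lfloor\lambda^{1/3}\rfloor$ and $n^2\le k^{2200k}\le\lambda^{2200k/B}$. Finally, $\lambda^{k/100}\ge n^{10-o(1)}$. The proof of Theorem \ref{thm:main} is complete.

\begin{remark}
The proof does not require the fixed part of the input to be invariant under $G$. If an arbitrary $n\times n$ matrix is added to the adjacency matrix of $\cay(G,S)$, the leading forms do not change. Theorem \ref{thm:main} therefore also holds for the weighted walk counts in such a sum. We leave open whether $\lambda=C\ln n$ suffices for canonization when $C$ is a large constant.
\end{remark}

\end{document}
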